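\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prp}[thm]{Proposition}
\numberwithin{equation}{section}
\def\eps{\varepsilon}
\def\cA{\mathcal{A}}
\def\cD{\mathcal{D}}
\def\cU{\mathcal{U}}
\def\cQ{\mathcal{Q}}
\DeclareMathOperator{\sur}{sur}
\DeclareMathOperator{\dom}{dom}

\title{Compatible Hamiltonian cycles in sparse random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An incompatibility system on a graph is a set of forbidden pairs of adjacent edges, and a cycle is compatible if it contains no forbidden pair.
Krivelevich, Lee and Sudakov proved that, for some $\mu>0$ and all $p\gg\log n/n$, the random graph $G(n,p)$ typically has a compatible Hamiltonian cycle for every system in which each edge lies in at most $\mu np$ forbidden pairs at each of its ends.
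They left the best value of $\mu$ open.
We show that every $\mu<1/2$ works, which is optimal.
If the bound at a vertex $v$ is taken to be $\mu d(v)$, then the conclusion holds in the random graph process at the very moment when the minimum degree becomes two.
\end{abstract}

\maketitle

\section{Introduction}

An \emph{incompatibility system} on a graph $G$ is a set of pairs of adjacent edges, which are said to be \emph{incompatible}.
A subgraph is \emph{compatible} if it contains no such pair.
The system is \emph{$k$-bounded} if, for every vertex $v$, each edge at $v$ is incompatible with at most $k$ other edges at $v$.
The main example comes from an edge-colouring, where two adjacent edges are incompatible if they have the same colour.
The compatible subgraphs are then the properly coloured ones.

Bollob\'as and Erd\H{o}s~\cite{BE} conjectured that an edge-coloured $K_n$ has a properly coloured Hamiltonian cycle whenever each colour occurs fewer than $\lfloor n/2\rfloor$ times at each vertex.
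Alon and Gutin~\cite{AG} proved this with the bound $(1-1/\sqrt2-o(1))n$, and Lo~\cite{Lo} reached $(1/2-o(1))n$.
Krivelevich, Lee and Sudakov took up the corresponding problem for general incompatibility systems on random graphs.
We write \emph{whp} for `with probability tending to one'.

\begin{thm}[Krivelevich, Lee and Sudakov~\cite{KLS}]\label{thm:KLS}
There is a constant $\mu>0$ such that, for $p\gg\log n/n$, whp $G(n,p)$ has a compatible Hamiltonian cycle for every $\mu np$-bounded incompatibility system.
If $p\gg\log^8n/n$, then $\mu$ may be any constant less than $1-1/\sqrt2$.
\end{thm}

Note that the system is chosen after the graph has been revealed.
The best constant in Theorem~\ref{thm:KLS} was left open in~\cite{KLS}.
Graphs of linear minimum degree have been treated by Krivelevich, Lee and Sudakov~\cite{KLS2} and by Behague, Di Braccio, Granet and Lo~\cite{BDGL}.
For sparse pseudorandom graphs, Aigner-Horev, Hefetz and Person~\cite{AHP} recently found Hamiltonian cycles avoiding arbitrary conflicting pairs of edges, when each edge has at most $\mu np$ conflicts and $\mu$ is sufficiently small.

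In this paper, we determine the best constant, and we do so in the whole range in which $G(n,p)$ is whp Hamiltonian.
Near the threshold some vertices have very small degree, so the bound has to depend on the vertex.
We call a system \emph{relatively $\mu$-bounded} if, for every vertex $v$, each edge at $v$ is incompatible with at most $\mu d(v)$ other edges at $v$.
A graph is \emph{$\mu$-robust} if it has a compatible Hamiltonian cycle for every relatively $\mu$-bounded system.

\begin{thm}\label{thm:main}
Let $\eps>0$ and suppose that $np-\log n-\log\log n\to\infty$.
Then whp $G(n,p)$ is $(1/2-\eps)$-robust.
\end{thm}

No graph is $1/2$-robust (see Proposition~\ref{prp:ext}), so the constant cannot be improved.
In the \emph{random graph process}, the edges of $K_n$ are added one at a time in a uniformly random order.
Ajtai, Koml\'os and Szemer\'edi~\cite{AKS} and Bollob\'as~\cite{Bo} proved that whp the first graph of minimum degree two in this process is Hamiltonian.
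We strengthen their result as follows.

\begin{thm}\label{thm:hit}
Let $\eps>0$.
Then whp the first graph of minimum degree two in the random graph process is $(1/2-\eps)$-robust.
\end{thm}

If $p\gg\log n/n$, then whp all degrees are $(1+o(1))np$.
So Theorem~\ref{thm:main} gives the optimal form of Theorem~\ref{thm:KLS}.

\begin{cor}
Let $\eps>0$ and $p\gg\log n/n$.
Then whp $G(n,p)$ has a compatible Hamiltonian cycle for every $(1/2-\eps)np$-bounded incompatibility system.
In particular, it has a properly coloured Hamiltonian cycle in every edge-colouring in which each colour occurs at most $(1/2-\eps)np$ times at each vertex.
\end{cor}

Our proof is built on the method of Lo~\cite{Lo}.
From that paper we take absorbing paths of order four, which adapt the technique of R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS}.
We also take the expansion argument behind its connecting lemma, and the idea of finding a $2$-factor by two independent sequences of chord rotations.
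In a sparse graph, a given pair of endvertices usually has no absorbing path at all.
We therefore absorb pairs of \emph{sets} of endvertices, and use rotations to produce those sets.

There are three steps.
First we choose a family of short compatible paths, most of which contain an absorbing path for any two large sets of ends.
Next we extend this family to a compatible linear forest with $o(n)$ paths, and turn the forest into a $2$-factor with few cycles.
Finally, we merge the cycles by P\'osa rotations~\cite{Posa}, closing each resulting path with an absorbing path.

Section~\ref{sec:not} contains notation, the extremal example and some properties of random graphs.
The three steps are prepared in Sections~\ref{sec:abs}, \ref{sec:2f} and~\ref{sec:close}, and the theorems are deduced in Section~\ref{sec:proof}.

\section{Notation and extremal examples}\label{sec:not}

Logarithms are natural.
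For vertex sets $X$ and $Y$, let $N(X)=\bigcup_{x\in X}N(x)$, and let $e(X,Y)$ be the number of pairs $(x,y)\in X\times Y$ such that $xy$ is an edge.
An \emph{arc} is an edge with a direction.
From now on, every edge is regarded as incompatible with itself.
A walk is \emph{compatible} if any two consecutive edges are compatible.
We use Chernoff bounds as in~\cite[Chapter~2]{JLR}.

\subsection{Extremal examples}

The following colouring is based on a construction of Fujita and Magnant~\cite{FM}, in the general form given in~\cite{Lo}.

\begin{prp}\label{prp:ext}
No graph is $1/2$-robust, even if only systems arising from edge-colourings are considered.
\end{prp}

\begin{proof}
Fix a vertex $x$.
Orient $G-x$ so that the indegree and outdegree of each vertex differ by at most one, and orient the remaining edges away from $x$.
Every vertex $v$ has indegree at most $\lfloor d(v)/2\rfloor+1$.
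Colour each edge by its head.
The resulting system is relatively $1/2$-bounded.
In a compatible cycle each vertex is the head of at most one edge, and hence of exactly one.
So no compatible cycle contains $x$.
\end{proof}

\subsection{The random graph}

Fix $0<\eps<1/100$.
Let $s$ be an integer that is sufficiently large in terms of $\eps$, and let $\nu>0$ be sufficiently small in terms of $\eps$ and $s$.
Let $\log n\le d\le\log^2n$ and set
\[
p=\frac dn,\qquad p^+=\frac{d+\sqrt d}{n},\qquad \ell=\frac{\log n}{\log d},\qquad
\gamma=\frac{\eps\nu}{2000},\qquad a=\Big\lceil\frac{\gamma n}{s^2}\Big\rceil.
\]
Asymptotic notation refers to $n\to\infty$ with $\eps,s,\nu$ fixed, and is uniform in all other choices.
`Almost all vertices' means all but $o(n)$ of them.
Let $G^-\subseteq G^+$ be the usual coupling of $G(n,p)$ and $G(n,p^+)$ on a vertex set $V$.
A vertex is \emph{small} if its degree is less than $d/100$.

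\begin{lma}\label{lma:random}
There is a constant $\theta>0$ such that whp every graph $G$ with $G^-\subseteq G\subseteq G^+$ has the following properties.
\begin{itemize}
\item[(P1)] All degrees are at most $4d$, and any two small vertices are at distance at least $5$.
\item[(P2)] The cycles of length at most $\log\log n$ are vertex-disjoint. For every $j$, there are at most $(2d)^j\log n$ cycles of length $j$.
\item[(P3)] $\big|e(X,Y)-p|X||Y|\big|\le d^{0.6}\sqrt{|X||Y|}$ for all $X,Y\subseteq V$.
\item[(P4)] $|N(X)|\ge\sum_{x\in X}(d(x)-\gamma d/4)$ whenever $|X|\le\theta n/d$.
\end{itemize}
\end{lma}

\begin{proof}
The degree bound follows from the Chernoff bound.
The expected number of paths of length at most $4$ in $G^+$ joining two small vertices of $G^-$ is $O(nd^4e^{-1.8d})=o(1)$.
This gives (P1).
A first moment calculation shows that whp no set of $j\le2\log\log n$ vertices spans more than $j$ edges of $G^+$.
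Also, the sum of $(2d)^{-|C|}$ over all cycles $C$ of $G^+$ has expectation $O(1)$.
This gives (P2).
It is well known that whp $G(n,q)$, for $q\in\{p,p^+\}$, satisfies $|e(X,Y)-q|X||Y||=O(\sqrt{nq|X||Y|})$ for all $X,Y$ (see~\cite[Section~2]{KS}).
This gives (P3).

For (P4), let $Z_y=\max\{|N_{G^+}(y)\cap X|-1,0\}$.
Then
\[
\sum_{x\in X}d(x)-|N(X)|\le e(X,X)+\sum_{y\notin X}Z_y,
\]
and $e(X,X)=o(d|X|)$ by (P3).
Let $u=|X|p^+\le2\theta$.
The variables $Z_y$ with $y\notin X$ are independent, and $\mathbb E\,u^{-Z_y}\le1+\sum_{i\ge2}u/i!\le1+u$.
So their sum exceeds $\gamma d|X|/8$ with probability at most
\[
e^{nu}u^{\gamma d|X|/8}\le\big(e^2(2\theta)^{\gamma/8}\big)^{d|X|}\le n^{-2|X|},
\]
provided $\theta$ is small.
Now take a union bound over non-empty $X$.
\end{proof}

Until the end of Section~\ref{sec:close}, $G$ is a graph of minimum degree at least two satisfying (P1)--(P4), with a relatively $(1/2-2\eps)$-bounded system.
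A function $f\colon V\to[0,1]$ is an average of indicator functions.
Hence (P3) implies that
\begin{equation}\label{eq:typ}
\Big|\sum_{y\in N(x)}f(y)-p\sum_{y\in V}f(y)\Big|\le d^{0.9}\quad\text{for all but at most $2n/d^{0.6}$ vertices $x$.}
\end{equation}
In particular, there are $o(n)$ small vertices.

At each small vertex choose two compatible edges, and call the path that they form a \emph{cherry}.
By (P1), the cherries are disjoint, and each vertex has at most three neighbours in cherries.
Let $V_0$ be the set of vertices in no cherry.
Obtain $G_1$ from $G$ by deleting one edge from each cycle of length at most $\log\log n$, and let $G_0=G_1[V_0]$.
If $v$ is not small, then all but at most four edges at $v$ belong to $G_1$ and lead to $V_0$.
Each edge at $v$ is compatible with at least $d(v)/2\ge d/200$ of these.

A vertex $v\in V_0$ is \emph{regular} if $|d(v)-d|\le d^{0.9}$.
Almost all vertices are regular.
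At a regular vertex,
\begin{equation}\label{eq:reg}
\begin{gathered}
\text{each edge of $G$ is compatible with at least $(1/2+\eps)d$ edges of $G_0$}\\
\text{and incompatible with at most $(1/2-\eps)d$ edges.}
\end{gathered}
\end{equation}
By double counting, if $E$ is a non-empty set of edges at a regular vertex $v$, then
\begin{equation}\label{eq:half}
\begin{gathered}
\text{at least $d/2$ edges of $G_0$ at $v$ are compatible}\\
\text{with at least $\eps|E|$ members of $E$.}
\end{gathered}
\end{equation}

\section{Absorbers}\label{sec:abs}

In this section we construct the paths at which all rotations and absorptions will take place.
A \emph{state} is a pair $(x,x')$ with $xx'\in E(G)$.
It represents a path that ends at $x$ with the edge $xx'$.
It is a \emph{state of} a path $Q$ if $xx'\in E(Q)$.

\begin{dfn}
Let $Q=w_1\dots w_s$ be a path.
Its \emph{pivots} are $w_3,\dots,w_{s-2}$, and its \emph{hub} is $w_3$.
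A pivot $y$ \emph{accepts} the state $(x,x')$ if $xy$ is an edge of $G$ that is compatible with $xx'$ and with both edges of $Q$ at $y$.

Let $A$ and $B$ be sets of states.
A path $v_1v_2v_3v_4$ is \emph{absorbing for $(A,B)$} if $v_1v_2xx'$ and $v_4v_3zz'$ are compatible walks for some $(x,x')\in A$ and $(z,z')\in B$.
We say that $Q$ is \emph{good for $(A,B)$} if
\begin{itemize}
\item[(i)] some pivot of $Q$ accepts at least $\eps^3ap$ states of $A$, and
\item[(ii)] read in either direction, $Q$ contains an absorbing path for $(A,B)$.
\end{itemize}
\end{dfn}

Given a family $\cA$ of disjoint paths and a cycle $C$, let $e_\cA(C)$ be the total number of edges in those members of $\cA$ that are subpaths of $C$.

\begin{lma}[Absorber lemma]\label{lma:abs}
There is a family $\cA$ of vertex-disjoint compatible paths of order $s$ in $G_0$, with a partition into $\cA_1$ and $\cA_2$, such that the following hold.
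\begin{itemize}
\item[(A1)] $|\cA|\le3\nu n$.
\item[(A2)] If $x$ is not small, then every state $(x,x')$ is accepted by at least $\gamma d$ hubs of $\cA_i$, for $i=1,2$.
\item[(A3)] Let $A$ and $B$ be sets of $a$ states each, taken from $2a$ distinct members of $\cA_2$. Then fewer than $a$ of the other members of $\cA_2$ fail to be good for $(A,B)$.
\item[(A4)] For each $j\le\log n$, we have $\sum_Cd^{e_\cA(C)}\le n^{0.1}(1200d)^j$, where the sum is over all cycles of length $j$ in $G$.
\end{itemize}
\end{lma}

The members of $\cA$ will be random walks.
The \emph{compatible random walk} moves from an arc $uv$ of $G_0$ to an arc $vw$ of $G_0$, chosen uniformly among those compatible with $uv$.
Lemma~\ref{lma:mix} shows that it soon visits any large set of arcs.
This is a sparse counterpart of the connecting lemma of~\cite{Lo}.
Lemma~\ref{lma:good} deduces that a walk of order $s$ is very likely to be good for a given pair $(A,B)$.

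\begin{lma}\label{lma:mix}
There are $r\in\mathbb N$ and $\kappa>0$, depending only on $\eps$, with the following property.
Let $X$ be a set of at least $nd/5$ arcs of $G_0$.
Then, from all but $o(nd)$ starting arcs, the compatible random walk visits $X$ within $r$ steps with probability at least $\kappa$.
\end{lma}

\begin{proof}
Let $\eta=\eps/100$, $r=2\lceil12/\eps\rceil+2$ and $X_0=X$.
Let $X_{j+1}$ consist of the arcs $uv$ of $G_0$ such that $v$ is regular and $uv$ is compatible with at least $\eps\eta d$ arcs of $X_j$ leaving $v$.
The walk moves from any arc of $X_{j+1}$ into $X_j$ with probability at least $\eps\eta/2$.
So it suffices to find $j\le r$ such that $X_j$ omits only $o(nd)$ arcs.

Call a regular vertex \emph{$j$-full} if at least $(1-\eps)d/2$ arcs of $X_j$ leave it.
Call it \emph{$j$-partial} if it is not $j$-full but at least $\eta d$ such arcs leave it.
Let $f_jn$ and $g_jn$ be the numbers of $j$-full and $j$-partial vertices, and let $\mu_j=|X_j|/(nd)$.
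By \eqref{eq:reg}, $X_{j+1}$ contains every arc entering a $j$-full vertex.
By \eqref{eq:half}, it contains at least $d/2$ arcs entering each $j$-partial vertex.
Thus
\[
\mu_j\le f_j+(1-\eps)g_j/2+\eta+o(1)\qquad\text{and}\qquad\mu_{j+1}\ge f_j+g_j/2-o(1),
\]
which gives
\begin{equation}\label{eq:grow}
\mu_{j+1}\ge\mu_j+\eps g_j/2-2\eta.
\end{equation}
Moreover, by \eqref{eq:typ}, almost every vertex is the tail of at least $(f_j-o(1))d$ arcs of $X_{j+1}$.

If $f_j\ge2/3$ for some $j\le r-2$, then almost all vertices are $(j+1)$-full, and $X_{j+2}$ is as required.
Suppose that there is no such $j$.
Let $j\le r-4$ with $\mu_j\ge1/5$.
Then $f_j+g_j/2\ge1/6$, so $g_j\ge1/4$ or $f_j\ge1/24$.
In the second case almost all vertices are $(j+1)$-full or $(j+1)$-partial, so $g_{j+1}\ge1/4$.
In both cases, \eqref{eq:grow} gives $\mu_{j+2}\ge\mu_j+\eps/8-4\eta\ge\mu_j+\eps/12$.
Hence $\mu_{r-2}\ge6/5$.
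This is impossible, as there are only $(1+o(1))nd$ arcs.
\end{proof}

For $u\in V_0$, define a random walk $W_u=w_1\dots w_s$ as follows.
Let $w_3=u$, and let $w_2$ be a uniformly random neighbour of $u$ in $G_0$.
Obtain $w_1$ by one step of the compatible random walk from $w_3w_2$, and obtain $w_4,\dots,w_s$ by running that walk from $w_2w_3$.
Since $G_0$ has large girth, $W_u$ is a path.
Each choice has probability at most $200/d$.
Together with (P1), this shows that every vertex $v$ and every edge $e$ satisfy
\begin{equation}\label{eq:spread}
\sum_{u}\mathbb P(v\in V(W_u))\le s\,800^s\qquad\text{and}\qquad\sum_u\mathbb P(e\in E(W_u))=O(1/d).
\end{equation}

\begin{lma}\label{lma:good}
There is $c>0$, depending only on $\eps$, such that the following holds.
Let each of $A$ and $B$ be a set of $a$ states with distinct first vertices.
Then, for almost all $u$, the path $W_u$ is good for $(A,B)$ with probability at least $1-e^{-cs}$.
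\end{lma}

\begin{proof}
For a vertex $y$, let $E_A(y)$ be the set of edges $xy$ that are compatible with $xx'$ for some $(x,x')\in A$.
Let $S_A$ be the set of regular vertices $y$ with $|E_A(y)|\ge\eps ap$.
By \eqref{eq:reg}, $\sum_y|E_A(y)|\ge(1/2+\eps-o(1))ad$.
By \eqref{eq:typ}, almost all $y$ satisfy $|E_A(y)|\le(1+o(1))ap$, and any $o(n)$ vertices contribute $o(ad)$ to the sum.
Hence $|S_A|+\eps(n-|S_A|)\ge(1/2+\eps-o(1))n$, and so $|S_A|\ge n/2$.
Define $E_B(y)$ and $S_B$ in the same way.

Let $X$ be the set of arcs $vy$ of $G_0$ such that $y\in S_A$, the vertex $y$ has at least $(1/2-\eps/4)d$ neighbours in $S_B$ in $G_0$, and $vy$ is compatible with at least $\eps^2ap$ members of $E_A(y)$.
By \eqref{eq:typ} and \eqref{eq:half}, $|X|\ge nd/5$.

Suppose that the walk is at $vy\in X$, and let $E$ be the set of members of $E_A(y)$ compatible with $vy$.
By \eqref{eq:reg}, for each $e\in E$, at least $2\eps d$ edges of $G_0$ at $y$ are compatible with both $e$ and $vy$.
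So at least $\eps d/2$ of the possible next edges are compatible with at least $\eps|E|\ge\eps^3ap$ members of $E$.
The walk takes one of them with probability at least $\eps/3$.

Also, by \eqref{eq:reg}, the next vertex $y'$ lies in $S_B$ with probability at least $\eps/2$.
In that case, the edge after $yy'$ is compatible with a fixed member of $E_B(y')$ with probability at least $\eps$.
So the next two steps complete an absorbing path for $(A,B)$ with probability at least $\eps^2/2$.

Consider $k=\lfloor(s-5)/(r+2)\rfloor$ successive stretches of $r+2$ steps in $w_3\dots w_{s-1}$.
Lemma~\ref{lma:mix} excludes $o(nd)$ starting arcs.
By \eqref{eq:spread}, for almost all $u$, the probability that $W_u$ uses one of them is $o(1)$.
If a stretch starts at any other arc, then each of the two outcomes above occurs in it with conditional probability at least $\kappa\eps^2/2$.
So each outcome fails to occur in $W_u$ with probability at most $(1-\kappa\eps^2/2)^k+o(1)$.
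The same holds with $A$ and $B$ interchanged.
The reverse of an absorbing path for $(B,A)$ is absorbing for $(A,B)$, so the lemma follows.
\end{proof}

We use the Lov\'asz local lemma in the following form (see~\cite{HSS}).

\begin{prp}\label{prp:LLL}
Let $\mathcal E$ be a finite set of events determined by independent random variables.
Suppose that each has probability at most $q$ and shares variables with at most $K$ others, where $K\ge1$ and $4qK\le1$.
Let $\Omega$ be the event that none of them occurs.
Then $\mathbb P(\Omega)\ge(1-2q)^{|\mathcal E|}$.
If an event $E$ shares variables with at most $K'$ members of $\mathcal E$, then $\mathbb P(E\mid\Omega)\le(1-2q)^{-K'}\mathbb P(E)$.
\end{prp}

\begin{proof}[Proof of Lemma~\ref{lma:abs}]
Independently for each $u\in V_0$, sample $W_u$, and give $u$ the label $1$, $2$ or $0$ with probability $\nu$, $\nu$ and $1-2\nu$ respectively.
Call $u$ and $W_u$ \emph{active} if the label is not $0$.
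Let $\cA_i$ consist of the paths with label $i$ that meet no other active path.

We begin with (A2).
Fix $(x,x')$ and $i$.
There are at least $d/200$ vertices $y\in V_0$ such that $xy$ is in $G_1$ and is compatible with $xx'$.
For such $y$, let $E_y$ be the event that $y$ has label $i$, the hub $y$ of $W_y$ accepts $(x,x')$, and $W_y$ meets no other active path that avoids $x$.
If $E_y$ holds, then $W_y$ avoids $x$, because $G_1$ has large girth.

Any two edges at $y$ are both compatible with at least $\eps d(y)$ edges of $G_0$ at $y$.
So the hub accepts $(x,x')$ with probability at least $\eps/2$.
By \eqref{eq:spread}, given $W_y$, another active path meets it with probability at most $2\nu s^2800^s\le1/2$.
Hence $\mathbb P(E_y)\ge\eps\nu/4$.
The event $E_y$ depends only on the choices made within distance $2s$ of $y$ in $G_1-x$.
These sets are disjoint for different $y$, so the events $E_y$ are independent.

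With probability $1-e^{-\Omega(d)}$, at least $\eps\nu d/1000$ of the events $E_y$ hold.
By \eqref{eq:spread}, with probability $1-e^{-\Omega(d)}$, at most $\eps\nu d/4000$ active paths contain $x$.
By the girth condition, each of those paths meets at most two of the paths $W_y$ for which $E_y$ holds.
So (A2) fails for $(x,x')$ and $i$ with probability $e^{-\Omega(d)}$.

There are at most $8nd$ such failure events, and the choices made at one vertex affect $d^{O(1)}$ of them.
By Proposition~\ref{prp:LLL}, (A2) holds with probability $e^{-o(n)}$.

Next, with probability $1-e^{-\Omega(n)}$ there are at most $3\nu n$ active vertices.
Condition on such a labelling, and let $L=6000s^2/\eps\ge3\nu n/a$.
A pair $(A,B)$ as in (A3) is specified by two disjoint sets of $a$ active vertices, with a position and a direction on each of their paths.
There are at most $(2esL)^{2a}$ specifications.
Fix one, and expose its $2a$ paths, which we may assume to be disjoint.
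By Lemma~\ref{lma:good}, the probability that at least $a$ other active paths are not good for $(A,B)$ is at most $(2eLe^{-cs})^{a/2}$.
As $s$ is large, $(2esL)^{2a}(2eLe^{-cs})^{a/2}\le e^{-a}$.
So (A1) or (A3) fails with probability $e^{-\Omega(n)}$.
It follows that both hold whp conditional on (A2).

Finally, let $C$ be a cycle of length $j\le\log n$.
It has at most $3^j$ collections of vertex-disjoint directed subpaths of order $s$.
By Proposition~\ref{prp:LLL}, conditional on (A2), a given collection of $k$ such paths is sampled with probability at most $2(200/d)^{(s-1)k}$.
So the conditional expectation of $d^{e_\cA(C)}$ is at most $2\cdot600^j$.
By (P2) and Markov's inequality, (A4) also holds whp conditional on (A2).
\end{proof}

We fix $\cA$ from now on and call its members \emph{absorbers}.
Let $N=|\cA_2|$.
By (A2) and (P1), $N\ge\gamma n/5$.

\section{Compatible $2$-factors}\label{sec:2f}

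The goal of this section is a $2$-factor that has few cycles and contains almost all absorbers.
An absorber is \emph{intact} in a graph $F$ if it is a subgraph of $F$, and \emph{broken} otherwise.
The terms `admissible' and `load' are defined below.

\begin{lma}\label{lma:2f}
$G$ has an admissible compatible $2$-factor with $o(n/\ell)$ cycles, in which $o(n)$ absorbers are broken and every vertex has load at most two.
\end{lma}

We first find a linear forest with $o(n)$ paths, whose edges are random enough that any nearby $2$-factor has few cycles.
We then remove the ends of the forest two at a time.
For the first step we need the following form of the Pippenger--Spencer theorem~\cite{PS}, in which repeated edges are allowed (see~\cite{Kahn}).

\begin{thm}\label{thm:PS}
For all $k\ge2$ and $\zeta>0$ there is $\zeta'>0$ such that the following holds.
If a $k$-uniform hypergraph has all degrees at most $K$ and all codegrees at most $\zeta'K$, then its edges can be partitioned into at most $(1+\zeta)K$ matchings.
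\end{thm}

\begin{lma}\label{lma:forest}
$G$ has a spanning compatible linear forest $F_0$ with $o(n)$ components that contains all absorbers and cherries, and has the following property.
Every $2$-factor of $G$ that differs from $F_0$ in $o(n)$ edges has $o(n/\ell)$ cycles.
\end{lma}

\begin{proof}
Let $O$ be the set of vertices of $V_0$ in no absorber, so $|O|\ge(1-4s\nu)n$.
By \eqref{eq:typ}, almost all vertices have at most $\eps d/10$ neighbours outside $O$.
Put $d_O=p|O|$ and $d'=d_O|O|/(|O|+|\cA|)\le d$.

We first define edge weights.
By \eqref{eq:reg}, at all but $o(n)$ endvertices of absorbers we can select $\lfloor d'/2\rfloor$ edges of $G_0$ that lead to $O$ and are compatible with the absorber.
Give each selected edge weight $1$.
For $u\in O$, let $c(u)$ be the minimum of $7\nu d$ and the number of selected edges at $u$.
By (A1) and \eqref{eq:typ}, $c(u)$ equals the latter number for almost all $u\in O$.
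Thus $\sum_uc(u)=|\cA|d'+o(nd)$.
Give each edge $uv$ of $G_0[O]$ the weight $1-(c(u)+c(v))/d_O$, which lies in $[1-15\nu,1]$.
All other edges have weight $0$.
By \eqref{eq:typ}, the total weight at almost every $u\in O$ is
\[
c(u)+d_O-c(u)-|\cA|d'/|O|+o(d)=d'+o(d).
\]
Moreover, for almost all $u\in O$ and every edge $e$ at $u$, the edges at $u$ compatible with $e$ have total weight at least $(1+\eps)d'/2$.

Let $D=\log d$.
Form $H$ by including each edge independently, with probability $D/d'$ times its weight.
Obtain $H^*$ from $H$ by contracting each absorber to a single node, so that $H^*$ has $n^*=|O|+|\cA|$ nodes.
Its girth tends to infinity, since that of $G_0$ does.
By the Chernoff bound and Markov's inequality, whp $H^*$ has $(1+o(1))n^*D$ arcs and almost all nodes are \emph{balanced}, in the following sense.
\begin{itemize}
\item An absorber is balanced if each of its endvertices has degree $(1/2+o(1))D$ in $H$.
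\item A vertex $u\in O$ is balanced if it has degree $(1+o(1))D$ in $H$, and each edge of $H$ at $u$ is compatible with at least half of the edges of $H$ at $u$.
\end{itemize}
For the last condition, note that for almost all $u\in O$ the expected number of edges of $H$ at $u$ with fewer than $(1/2+\eps/4)D$ compatible edges of $H$ at $u$ is $O(De^{-\Omega(D)})=o(1)$.

Call an edge of a cycle $C$ of $G$ \emph{foreign} if it lies neither in $H$ nor in an absorber contained in $C$.
If $C$ has length $j$, then $\mathbb E\,d^{|E(C)\cap E(H)|}\le(1+2D)^j$.
By (A4), the expected number of cycles of length at most $\ell\sqrt{\log d}$ with at most $\ell/4$ foreign edges is therefore at most
\[
\sum_{j\le\ell\sqrt{\log d}}d^{\ell/4-j}\,n^{0.1}(1200d)^j(1+2D)^j=n^{0.35+o(1)}.
\]
Fix $H$ with the properties above for which there are at most $\sqrt n$ such cycles.

For a balanced $u\in O$, Hall's theorem gives a permutation $\pi_u$ of the edges of $H$ at $u$ such that $\pi_u(e)$ is always compatible with $e$.
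For a balanced absorber $u$, pair the edges at one endvertex with those at the other, leaving $o(D)$ unpaired, and let $\pi_u$ interchange paired edges.
If an arc of $H^*$ enters $u$ along $e$ and $\pi_u(e)$ is defined, then its \emph{successor} is the arc leaving $u$ along $\pi_u(e)$.
All but $o(nD)$ arcs have successors, and distinct arcs have distinct successors.

Fix $k\ge2$.
A \emph{window} is a sequence of $k$ arcs, all having successors, in which each arc after the first is the successor of the previous one.
There are $(1+o(1))n^*D$ windows, and each arc lies in at most $k$ of them.
The heads of the arcs in a window form a path of order $k$ in $H^*$, which expands to a compatible path in $G$.
Regard these sets of heads as the edges of a hypergraph.
Its degrees are at most $(1+o(1))kD$.
Its codegrees are at most $2k$, since two nodes of $H^*$ are joined by at most one path of length less than $k$.
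By Theorem~\ref{thm:PS}, it has a matching that covers all but $o(n)$ nodes.

Take the corresponding paths, the uncovered nodes and the cherries.
This is a spanning compatible linear forest with at most $n/k+o(n)$ components.
Letting $k$ tend to infinity sufficiently slowly, we obtain $F_0$.

If a $2$-factor differs from $F_0$ in $o(n)$ edges, then its cycles have $o(n)$ foreign edges in total.
So it has at most $\sqrt n+n/(\ell\sqrt{\log d})+o(n)/\ell=o(n/\ell)$ cycles.
\end{proof}

Let $F$ be a spanning compatible subgraph of $G$ of maximum degree at most two that contains all cherries.
An \emph{end} is a vertex $x$ of degree one, and its state is $(x,x')$, where $xx'\in E(F)$.
Note that no end is small.
Suppose that a pivot $y$ of an intact absorber $Q$ accepts this state, and let $y'$ be either neighbour of $y$ on $Q$.
Then $F+xy-yy'$ is again such a subgraph, and we say that it is obtained by a \emph{rotation} at $y$.
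The end $x$ is replaced by $y'$, whose state is a state of $Q$.
In a \emph{rotation sequence}, each rotation after the first is applied to the end created by the previous one.

Both $y$ and $y'$ are interior vertices of $Q$.
Hence two rotation sequences that start at different ends and use disjoint sets of absorbers can be performed together.
Similarly, let $x$ and $z$ be ends lying outside an intact absorber that contains an absorbing path $v_1v_2v_3v_4$ for their states.
Then $F-v_2v_3+xv_2+zv_3$ is compatible and has two fewer ends.
We call this an \emph{absorption}.

We must make sure that earlier rotations do not use up all the hubs near a later end.
For this we adapt the argument of Feldman, Friedman and Pippenger~\cite{FFP} for non-blocking networks.
Let $h=\lceil\gamma d/4\rceil$ and $m=\lfloor\theta n/(2d)\rfloor$.
An \emph{allocation} is a partial map $\phi\colon V\to V$ such that $\phi(y)\in N(y)$ for all $y\in\dom\phi$.
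The \emph{load} of $x$ is $|\phi^{-1}(x)|$.
For $X\subseteq V$, let
\[
\sur(X)=|N(X)\setminus\dom\phi|+\sum_{x\in X}\big(|\phi^{-1}(x)|-d(x)+2h\big).
\]
We call $\phi$ \emph{safe} if $\sur(X)\ge0$ whenever $|X|\le2m$.

\begin{lma}\label{lma:safe}
The empty allocation is safe, and every restriction of a safe allocation is safe.
Suppose that $\phi$ is safe, $|\dom\phi|<hm$ and $x$ has load at most $h$.
Then, for all but at most $3h$ neighbours $y$ of $x$, we have $y\notin\dom\phi$ and setting $\phi(y)=x$ gives a safe allocation.
\end{lma}

\begin{proof}
By (P4), $\sur(X)\ge h|X|-|\dom\phi|$ for $|X|\le2m$.
Allocating a new vertex $y$ to $x$ lowers $\sur(X)$ by one if $x\notin X$ and $y\in N(X)$, and leaves it unchanged otherwise.
This proves the first sentence.

Call $X$ \emph{tight} if $|X|\le2m$ and $\sur(X)=0$.
Every tight set has size less than $m$.
Since $\sur$ is submodular, the union of two tight sets is tight.
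So the union $T$ of all tight sets not containing $x$ is tight.
As $\sur(T\cup\{x\})\ge0=\sur(T)$, at least $d(x)-3h$ neighbours of $x$ lie outside $N(T)\cup\dom\phi$.
Any of them may be allocated to $x$.
\end{proof}

A graph $F$ as above is \emph{admissible} if it comes with a safe allocation whose domain is the set of hubs of the broken members of $\cA_1$.
Members of $\cA_1$ will be used only for rotations at their hubs, and each such hub is allocated to the end being rotated.
Operations that use $\cA_2$ do not affect admissibility.
Fix a constant $\xi>0$ with $\xi n\le\min\{a,hm/2\}$.
In the remaining lemmas we assume of every admissible graph that
\begin{equation}\label{eq:budget}
\text{at most $\xi n$ absorbers are broken, and all loads are at most four.}
\end{equation}
We will check this whenever the lemmas are applied.
Let $\Delta=\lfloor\sqrt d\rfloor$ and $b=\lceil n/\log d\rceil$.

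\begin{lma}\label{lma:tree}
Let $F$ be admissible and let $X$ be a non-empty set of ends.
Fix any rule for choosing the deleted edge in each rotation.
\begin{itemize}
\item[(i)] There are $b$ rotation sequences that start in $X$, use only $\cA_1$ and finish at distinct vertices. Each has length at most $1+\log(n/|X|)/\log\Delta$ and yields an admissible graph.
\item[(ii)] At least $2a$ intact members of $\cA_2$ have a hub that accepts the final state of one of these sequences.
\item[(iii)] For two disjoint sets $X$ and $X'$, the two collections of sequences can be chosen to use disjoint sets of absorbers, and so that performing one sequence from each yields an admissible graph.
\end{itemize}
\end{lma}

\begin{proof}
We grow a forest of rotation sequences.
Level $0$ consists of $\min\{|X|,b\}$ vertices of $X$.
If a level has $k<b$ ends, then we give each of them at most $\Delta$ children, so that the next level has $\min\{\Delta k,b\}$ ends.

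To create a child of $x$, note that at least $\gamma d>3h$ hubs of $\cA_1$ accept its state, by (A2).
By Lemma~\ref{lma:safe}, one of them can be safely allocated to $x$.
This hub was not allocated before, so its absorber is intact and is used nowhere else in the forest.
The child is the end created by rotating at this hub.
Lemma~\ref{lma:safe} applies throughout, since each vertex occurs at most once as an end in the forest, and we allocate at most $3b=o(n)$ new hubs.
To perform one sequence, we discard the new allocations that it does not use.
This proves (i).
Growing a second forest before discarding anything proves (iii).

Let $Z$ be the last level, and let $Y$ be the set of hubs of $\cA_2$ that accept the state of a vertex of $Z$.
By (A2) and (P3), $\gamma db\le e(Z,Y)\le pb|Y|+d^{0.6}\sqrt{bn}$.
So $|Y|\ge(\gamma-o(1))n\ge3a$, and (ii) follows from \eqref{eq:budget}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lma:2f}]
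Start with the forest $F_0$ of Lemma~\ref{lma:forest} and the empty allocation.
Let $t_0=o(n)$ be the number of components of $F_0$.
For each isolated vertex $x$, choose any state $(x,x')$, and use (A2) and Lemma~\ref{lma:safe} to perform one rotation from $x$ at a hub of $\cA_1$.
We obtain an admissible graph with no isolated vertices and $2t_0$ ends.

Suppose that the current graph has $2t>0$ ends.
Split them into two sets $X$ and $X'$ of size $t$, and apply Lemma~\ref{lma:tree}.
By (ii), one further rotation gives a set $A$ of $a$ states reachable from $X$, and a set $B$ of $a$ states reachable from $X'$, which come from $2a$ distinct members of $\cA_2$.
By (A3) and \eqref{eq:budget}, some other intact member of $\cA_2$ contains an absorbing path for $(A,B)$.
Perform the two corresponding sequences and the absorption.
The new graph is admissible and has $2t-2$ ends.

Repeating this gives a $2$-factor.
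The total number of rotations and absorptions is
\[
O\Big(\sum_{t\le t_0}\log\frac{en}t\Big)=O\Big(t_0\log\frac{en}{t_0}\Big)=o(n).
\]
An interior vertex of an absorber becomes an end at most once, and no other vertex ever loses an edge.
So all loads are at most two, and \eqref{eq:budget} holds throughout.
Lemma~\ref{lma:forest} now bounds the number of cycles.
\end{proof}

\section{Closing a path}\label{sec:close}

Following~\cite{Lo}, we now work with \emph{$1$-path-cycles}, by which we mean here spanning vertex-disjoint unions of one non-trivial path $P$ and some cycles.
Suppose that we rotate an end $x$ at a pivot $y$.
If $y\in V(P)$, then we always delete the edge at $y$ that leads towards $x$ along $P$.
If $y$ lies on a cycle, then we delete either edge at $y$, and the cycle becomes part of the path.
In both cases we obtain a $1$-path-cycle whose path contains $V(P)$.

The next lemma uses one further property (P5) of $G$, which is stated below.

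\begin{lma}[Closing lemma]\label{lma:close}
Suppose that $G$ also satisfies {\rm(P5)}.
Let $F$ be an admissible $1$-path-cycle whose path $P$ contains at least $0.9N$ intact members of $\cA_2$.
Then $O(\ell)$ rotations and one absorption turn $F$ into an admissible $2$-factor, in which one cycle contains $V(P)$ and all other cycles are cycles of $F$.
\end{lma}

To prove it, we would like to rotate each end within its own part of $P$.
The two rotation sequences would then be independent, and the middle of $P$ would keep its direction.
For a given part, only a few states are unsuitable starting points.
However, moving an end to a suitable state reorders the path, and so changes the parts.
We will show that almost every vertex has suitable neighbours for \emph{all} the parts that can arise.
The division of $P$ into blocks is as in~\cite{HKS}, and the union bound over sparse subgraphs is modelled on that of Lee and Sudakov~\cite{LS}.

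Let $\rho=\lceil d/\sqrt{\log d}\rceil$ and $\tau=\eps^3\gamma d^{0.9}/50$.
Note that $\ell=o(\rho)$ and $\rho=o(d)$.

\begin{dfn}
A \emph{frame} is a triple $(\cQ,\Gamma',\beta)$ with the following properties.
\begin{itemize}
\item $\cQ$ is a family of vertex-disjoint directed paths of order $s$ in the complete graph on $V$.
\item $\Gamma'$ is a bipartite graph with at most $nd^{0.95}$ edges, between the states and the pivots of the members of $\cQ$.
\item $\beta$ is a map from $\cQ$ to $\{0,1,\dots,\rho\}$.
\end{itemize}
Its \emph{support} consists of the edges of the members of $\cQ$, and the pairs $xy$ such that some state $(x,x')$ is adjacent to $y$ in $\Gamma'$.

For $J\subseteq\{1,\dots,\rho\}$, let $\cU_J=\beta^{-1}(J)$.
Starting from $\cD=\emptyset$, repeatedly add to $\cD$ a member of $\cQ$ one of whose states has fewer than $\tau$ neighbours in $\Gamma'$ among the pivots of $\cU_J\setminus\cD$.
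Let $\cD_J$ be the final family, which does not depend on the order of the additions.
A vertex is \emph{exceptional} if, for some $J$ with $|\cD_J|\le a$, it has more than $20ap$ neighbours in $G$ among the hubs of $\cD_J$.
\end{dfn}

Note that $\cD_J$ is determined by the frame and $J$, without reference to $G$ or to the incompatibility system.

\begin{lma}\label{lma:frame}
Whp every graph $G\subseteq G^+$ has the following property.
\begin{itemize}
\item[(P5)] Every frame whose support is contained in $G$ has fewer than $n/d^{0.01}$ exceptional vertices.
\end{itemize}
\end{lma}

\begin{proof}
It suffices to consider $G=G^+$.
Let $k=\lceil n/d^{0.01}\rceil$, so $kap=\Theta(nd^{0.99})$.
Fix a graph $H$ with at most $2nd^{0.95}$ edges.
There are at most $48^{e(H)}(\rho+1)^n$ frames with support $H$.
There are at most $2^n2^{\rho k}$ ways to choose a set $X$ of $k$ vertices and, for each $x\in X$, a set $J(x)$ with $|\cD_{J(x)}|\le a$.
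In total there are $e^{o(kap)}$ choices.

Fix one, and consider the at most $ka$ pairs $xy$ where $x\in X$ and $y$ is a hub of $\cD_{J(x)}$.
If each $J(x)$ witnesses that $x$ is exceptional, then at least $10kap$ of these pairs are edges of $G^+$.
At least $9kap$ of those edges lie outside $H$.
The latter event is independent of the event $H\subseteq G^+$, and has probability at most $e^{-9kap}$ by the Chernoff bound.
Finally,
\[
\sum_H\mathbb P(H\subseteq G^+)\le\sum_{j\le2nd^{0.95}}\binom{n^2}{j}(p^+)^j=e^{O(nd^{0.95}\log d)}=e^{o(kap)}.
\]
The lemma follows by the union bound.
\end{proof}

Let $\Gamma$ be the bipartite graph between the states and the pivots of $\cA_2$ in which each pivot is joined to the states that it accepts.
It has at most $8nd$ edges.
Keep each edge independently with probability $d^{-0.1}$.
By Hoeffding's inequality and a union bound over at most $8^n$ pairs, there is an outcome $\Gamma'$ such that
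\begin{equation}\label{eq:sample}
\big|e_{\Gamma'}(A,Y)-d^{-0.1}e_\Gamma(A,Y)\big|\le4n\sqrt d
\end{equation}
for all sets $A$ of states and $Y$ of pivots.
We fix this $\Gamma'$.
Then $(\cA_2,\Gamma',\beta)$ is a frame with support in $G$, for every $\beta$.

\begin{lma}\label{lma:core}
Consider a frame $(\cA_2,\Gamma',\beta)$ and a set $J$ with $|\cU_J|\ge N/7$.
\begin{itemize}
\item[(i)] We have $|\cD_J|<a$.
\item[(ii)] Let $F$ be a compatible $1$-path-cycle in which all members of $\cU_J$ are intact. Let $x$ be an end whose state is a state of a member of $\cA_2\setminus\cD_J$. Then there are $a$ rotation sequences from $x$, each of length $O(\ell)$ and using only $\cU_J$, whose final states belong to distinct members of $\cU_J$.
\end{itemize}
\end{lma}

\begin{proof}
(i) Suppose not, and stop the process defining $\cD_J$ when $|\cD|=a$.
Let $A$ contain, for each member of $\cD$, a state that caused its addition.
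Apply (A3) with an arbitrary $B$.
At least $|\cU_J|-3a\ge\gamma n/40$ members of $\cU_J\setminus\cD$ have a pivot that accepts at least $\eps^3ap$ states of $A$.
By \eqref{eq:sample}, $\Gamma'$ has at least $(1-o(1))\eps^3\gamma ad^{0.9}/40>a\tau$ edges between $A$ and the pivots of $\cU_J\setminus\cD$.
This contradicts the choice of $A$.

(ii) We grow a tree of rotation sequences from $x$, using each member of $\cU_J\setminus\cD_J$ at most once and using no other absorbers.
Let $X$ be the set of ends in the current level.
Let $Y$ be the set of pivots of $\cU_J\setminus\cD_J$ that are adjacent in $\Gamma'$ to one of their states.
By the definition of $\cD_J$, each of these states has at least $\tau$ neighbours in $Y$.
So $e(X,Y)\ge\tau|X|$, and (P3) gives
\[
|Y|=\Omega\big(\min\{d^{0.6}|X|,\;nd^{-0.1}\}\big).
\]
The set $Y$ meets at least $|Y|/s$ absorbers, and each unused one provides an end for the next level.
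Let $b'=\lceil nd^{-0.2}\rceil$.
By induction, as long as $|X|<b'$, at most $2|X|$ absorbers have been used and we can choose the next level to have size $\min\{\Delta|X|,b'\}$.
After $O(\ell)$ levels we have $|X|=b'$, and $o(n)$ absorbers have been used.

At this point $\tau|X|=\Theta(nd^{0.7})$.
So \eqref{eq:sample} gives $e(X,Y)\ge(1-o(1))d^{0.1}\tau|X|$.
By (P3), $|Y|\ge(1-o(1))\eps^3\gamma n/50$.
As $s$ is large, $Y$ meets at least $a$ unused absorbers, and these provide the last level.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lma:close}]
Choose $\rho$ vertex-disjoint subpaths of $P$, called \emph{blocks}, each containing $\lfloor0.9N/\rho\rfloor$ intact members of $\cA_2$.
Let $\beta$ map these members to the number of their block, and all other members of $\cA_2$ to $0$.
Let $S$ be the set of vertices that are exceptional for $(\cA_2,\Gamma',\beta)$, or have more than $2ap$ neighbours among the hubs of broken members of $\cA_2$.
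By (P5), \eqref{eq:typ} and \eqref{eq:budget}, $|S|<b$.

Apply Lemma~\ref{lma:tree}(i) to one end and then to the other.
After $O(\ell)$ rotations, which use only $\cA_1$, both ends lie outside $S$.
Each rotation deletes one edge, so all but $o(\rho)$ blocks are still subpaths of the path.
Hence the path has five vertex-disjoint subpaths $P_1,\dots,P_5$, each containing $\lfloor\rho/6\rfloor$ blocks.
Let $J_i$ be the set of numbers of the blocks in $P_i$.
Then $|\cU_{J_i}|\ge N/7$, so $|\cD_{J_i}|<a$ by Lemma~\ref{lma:core}(i).

By (A2), the state of each end is accepted by at least $\gamma d$ hubs of $\cA_2$.
Since the ends are not in $S$, at most $102ap\le\gamma d/2$ of these hubs belong to absorbers that are broken or lie in some $\cD_{J_i}$.
So we can rotate each end once more, at two distinct absorbers outside $\cD_{J_1}\cup\dots\cup\cD_{J_5}$.
At least three of the $P_i$ remain subpaths of the path.
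We may assume that $P_1$, $P_2$, $P_3$ do, and that they occur in this order from left to right.

Apply Lemma~\ref{lma:core}(ii) to the left end with $J_1$, and to the right end with $J_3$.
Let $A$ and $B$ be the resulting sets of final states.
The sequences leading to $A$ rearrange only the part of the path before $P_2$, and those leading to $B$ rearrange only the part after $P_2$.
So any two of them, one of each kind, can be performed together, and $P_2$ keeps its direction.

By (A3), some member of $\cU_{J_2}$ is good for $(A,B)$.
Reading it from right to left, we find an absorbing path $v_1v_2v_3v_4$ for some $(x,x')\in A$ and $(z,z')\in B$.
After performing the two corresponding sequences, the path has the form $x\dots v_4v_3v_2v_1\dots z$.
Deleting $v_2v_3$ and adding $xv_2$ and $zv_3$ turns it into a single compatible cycle.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:hit}}\label{sec:proof}

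Both theorems follow from the next lemma.

\begin{lma}\label{lma:final}
Let $0<\eps<1/100$ and $\log n\le d\le\log^2n$.
Then whp every graph $G$ of minimum degree at least two with $G^-\subseteq G\subseteq G^+$ is $(1/2-2\eps)$-robust.
\end{lma}

\begin{proof}
By Lemmas~\ref{lma:random} and~\ref{lma:frame}, we may assume that $G$ satisfies (P1)--(P5).
Fix a relatively $(1/2-2\eps)$-bounded system.
Take $\cA$ from Lemma~\ref{lma:abs}, and a $2$-factor $F_1$ from Lemma~\ref{lma:2f}.
While the current $2$-factor has more than one cycle, we carry out the following round.

Choose a cycle containing at most $N/2$ intact members of $\cA_2$.
The absorbers and cherries are vertex-disjoint paths, so this cycle has an edge in none of them.
Delete that edge to obtain an admissible $1$-path-cycle.

Suppose that at least $3a$ intact members of $\cA_2$ lie off the path.
By Lemma~\ref{lma:tree}, rotation sequences of length $O(\ell)$ from one end reach a set $A$ of $a$ states of distinct members of $\cA_2$.
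By (A3), with an arbitrary $B$, another intact member of $\cA_2$ off the path has a pivot that accepts a state of $A$.
Perform the corresponding sequence, and then rotate at this pivot.
At least one cycle has now become part of the path.

Repeat this until fewer than $3a$ intact members of $\cA_2$ lie off the path.
The path then contains at least $N-4a\ge0.9N$ intact members, so at least one repetition has taken place.
Now apply Lemma~\ref{lma:close}.
The result is an admissible $2$-factor with fewer cycles than at the start of the round.

It remains to check \eqref{eq:budget}.
Since $F_1$ has $o(n/\ell)$ cycles, there are $o(n/\ell)$ repetitions and closings in total.
Each breaks $O(\ell)$ absorbers, so only $o(n)$ absorbers are ever broken.
The cycle closed in one round contains more than $N/2$ intact members of $\cA_2$.
It is therefore not chosen at the start of the next round, and it becomes part of the path during that round.
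So every chosen cycle is a cycle of $F_1$, and no vertex lies in two of them.
It follows that, after $F_1$ is formed, a vertex becomes an end at most twice: once when its cycle is chosen, and once when its absorber is broken.
Hence all loads are at most four.

The process therefore ends with a compatible Hamiltonian cycle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hit}]
Take $d=\log n$, and generate $G^-$, $G^+$ and the random graph process from the same independent uniform edge labels.
Whp $G^-$ has minimum degree less than two, while $G^+$ has minimum degree at least two.
The first graph of minimum degree two then lies between them.
Now apply Lemma~\ref{lma:final} with a sufficiently small $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Whp $G=G(n,p)$ has minimum degree at least two.
So the case $np\le\log^2n$ follows from Lemma~\ref{lma:final}.

Suppose that $np>\log^2n$.
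Obtain $G'$ from $G$ by keeping each edge independently with probability $\log^2n/(np)$.
By the first case, whp $G'$ is $(1/2-\eps/2)$-robust.
Also, whp all degrees of $G$ are at least $np/2$.
Condition on an outcome of $G$ that has such degrees but is not $(1/2-\eps)$-robust, and fix a system witnessing this.
By the Chernoff bound, with probability $1-o(1)$ its restriction to $G'$ is relatively $(1/2-\eps/2)$-bounded.
In that case $G'$ is not $(1/2-\eps/2)$-robust.
So such outcomes of $G$ have total probability $o(1)$.
\end{proof}

\end{document}
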